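\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Int}{\operatorname{int}}

\title{Persistently foliar sums of nonfibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{taut foliation, persistently foliar knot, composite knot, slope detection}

\begin{document}

\begin{abstract}
Delman and Roberts proved that the sum of two nontrivial fibered knots is persistently foliar, and conjectured that the same holds for all composite knots. We extend their theorem, allowing each of the two summands to be, instead, any knot of genus one, any knot of unknotting number one, any braided satellite of a nontrivial knot, or the closure of any braid whose fractional Dehn twist coefficient exceeds one in absolute value. In particular, the conjecture holds in genus two. For each of these summands we show that the meridian is detected by a taut foliation, as conjectured by Boyer, Gordon and Hu.
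\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be a knot in $S^3$, with exterior $X_\kappa$. A foliation of $X_\kappa$ \emph{strongly realizes} a slope if it is transverse to $\partial X_\kappa$ and induces there a linear foliation of that slope. The knot is \emph{persistently foliar} if every slope other than the meridian, rational or not, is strongly realized by a co-oriented taut foliation. All nontrivial surgeries on such a knot carry co-oriented taut foliations. Motivated by the L-space conjecture, Delman and Roberts proposed the following.

\begin{con}[\cite{DR}]\label{conDR}
All composite knots are persistently foliar.
\end{con}

They proved this for a sum of two nontrivial fibered knots \cite[Theorem~6.1]{DR}, and for a knot with a persistently foliar summand \cite[Corollary~4.2]{DR}. Summands of the latter kind have been obtained from special Seifert surfaces and special diagrams; see, for example, \cite{DRdiamond,Santoro}. Boyer, Gordon and Hu \cite{BGH2} related the problem to a weaker boundary condition.

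\begin{definition}
The meridian of $\kappa$ is \emph{detected} if $X_\kappa$ has a co-oriented taut foliation, transverse to the boundary, whose boundary foliation contains a meridional circle and no Reeb annulus.
\end{definition}

\begin{con}[\cite{BGH1,BGH2}]\label{conBGH}
The meridian of every nontrivial knot is detected.
\end{con}

They proved Conjecture~\ref{conBGH} for fibered knots \cite[Theorem~1.3]{BGH1}, and observed that it would give taut foliations in all nontrivial surgeries on composite knots. We begin by sharpening this observation.

\medskip
\noindent\textbf{Theorem~\ref{sum}.} \emph{If the meridians of $\kappa_1$ and $\kappa_2$ are detected, then $\kappa_1\#\kappa_2$ is persistently foliar.}
\medskip

Most of the paper is devoted to detecting meridians in the absence of a fibration. Call a braid word \emph{$\sigma_1$-positive} if it contains $\sigma_1$ but not $\sigma_1^{-1}$; the other generators may occur with both signs. Write $\Delta^2$ for the full twist.

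\begin{thm}\label{detect}
The meridian of a knot $\kappa$ is detected in each of the following cases.
\begin{enumerate}
\item $\kappa$ has genus one.
\item $\kappa$ is prime, and some minimal genus Seifert surface for $\kappa$ has an essential product disk.
\item $\kappa$ or its mirror image is the closure of $\Delta^2w$, where $w$ is $\sigma_1$-positive.
\item $\kappa$ is a satellite of an arbitrary nontrivial knot, with pattern a closed braid on at least two strands.
\item $\kappa$ is a satellite, with nonzero winding number, of a knot whose meridian is detected.
\end{enumerate}
\end{thm}

Case (1) is Theorem~\ref{genusone}, case (2) is Theorem~\ref{disk}, cases (3) and (4) are Theorem~\ref{braids}, and case (5) is Proposition~\ref{satellite}. Together with Theorem~\ref{sum} and \cite[Corollary~4.2]{DR}, they give our main result.

\begin{thm}\label{main}
Suppose that at least two of the knots $\kappa_1,\dots,\kappa_n$ are as in Theorem~\ref{detect}. Then $\kappa_1\#\cdots\#\kappa_n$ is persistently foliar.
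\end{thm}

\begin{cor}\label{list}
A sum $\kappa_1\#\cdots\#\kappa_n$ of nontrivial knots is persistently foliar if each of $\kappa_1$ and $\kappa_2$ is fibered, or has genus one, or has unknotting number one, or is a cable, or is the closure of a braid with fractional Dehn twist coefficient of absolute value greater than one. In particular, every composite knot of genus two is persistently foliar.
\end{cor}

\begin{proof}
A fibered knot has a prime fibered summand, which satisfies (2). A knot of unknotting number one is prime \cite{Sch}, and has a minimal genus Seifert surface with a plumbed Hopf band \cite{Kob}. The co-core of the band lies on a product disk, so (2) holds. A cable is a torus knot or satisfies (4).

Finally, let $\beta$ have coefficient greater than one. By Dehornoy's theorem \cite{Deh}, every braid is represented by a word in which $\sigma_1$ and $\sigma_1^{-1}$ do not both occur. A word without $\sigma_1$ has coefficient at most zero \cite{Mal}, whereas $\Delta^{-2}\beta$ has positive coefficient. Hence (3) holds. A coefficient less than $-1$ is handled by taking mirror images.
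\end{proof}

Theorem~\ref{detect} also applies to toroidal manifolds. For instance, the longitude of a nontrivial knot is always detected, so by the gluing theorem \cite[Theorem~1.1]{BGH1} the splice of a knot as in Theorem~\ref{detect} with any nontrivial knot carries a co-oriented taut foliation.

We do not prove either conjecture in full. In genus one we need no information about the complement of the Seifert surface, because an auxiliary foliation is tangent to that surface at a single saddle. In higher genus there are several saddles, and we do not know how to make their signs agree.

\section{Acknowledgement of earlier ideas}

The use of a monotone sequence of disjoint arcs to steer a boundary foliation is due to Roberts \cite{Rob}. Li and Roberts \cite{LR} combined it with sutured manifold hierarchies to realize slopes near zero for every nontrivial knot. Dasbach and Li \cite{DL} obtained unbounded intervals of slopes from the product disk at a double twist; theirs is the closest precursor of case (2). Lemma~\ref{chain} is a variant of results of Roberts and of Honda, Kazez and Mati\'c \cite{HKM}. Section~\ref{s:sum} uses Gabai's operations on foliations \cite{Gsusp}, including his stack of chairs, and matches holonomy in the spirit of \cite{BGH1}. The genus one argument starts from Gabai's Dehn filling theorem \cite{G2}.

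\section{Preliminary definitions}

\subsection{Foliations}

All foliations are co-oriented, and are transverse to the boundary unless stated otherwise. As in \cite{DR}, we work with topological foliations; their leaves can be smoothed by an isotopy \cite{Cal}. A foliation is \emph{taut} if each leaf meets a closed transversal. A \emph{closed leaf} is a compact two-dimensional leaf without boundary. Closed leaves of one-dimensional foliations are called \emph{circles}.

A foliation of a torus without Reeb annuli is a suspension, so each of its leaves meets a closed transversal. Noncompact leaves always meet closed transversals, while a closed surface in $S^3$ separates. Therefore \emph{a foliation of a link exterior with no Reeb annuli in the boundary is taut exactly when it has no closed leaf.}

\begin{lemma}\label{criterion}
Suppose that a foliation of $X_\kappa$ has no closed leaf, and that its boundary foliation has a meridional circle and a closed transversal whose algebraic intersection number with the meridian is nonzero. Then the meridian of $\kappa$ is detected.
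\end{lemma}

\begin{proof}
All circles are meridians, and the transversal forces them to be coherently oriented. The boundary circles of a Reeb annulus are oppositely oriented, so there is no such annulus.
\end{proof}

\subsection{Walls and shears}

A \emph{wall} is an embedded rectangle $[0,1]\times J$, transverse to the foliation, in which each $[0,1]\times\{t\}$ is a properly embedded arc in a leaf. We call $t$ the \emph{level}, and $\{0\}\times J$ and $\{1\}\times J$ the \emph{initial} and \emph{terminal} sides.

Given an increasing homeomorphism $f$ of $J$, we \emph{shear} by $f$ by cutting along the wall and regluing by $\mathrm{id}\times f$. This map is isotopic to the identity, so we obtain a new foliation of the same manifold. We fix an orientation of the boundary foliation, and reglue so that a boundary leaf which arrives at the initial side at level $t$ departs at level $f(t)$. Any leaf that meets the wall meets the boundary. Thus shearing creates no closed leaves.

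\subsection{Seifert surfaces and arcs}\label{s:arcs}

Let $R$ be a minimal genus Seifert surface for a nontrivial knot $\kappa$. Write
\[
X_\kappa=M\cup (R\times[0,1]),\qquad R_+=R\times\{0\},\quad R_-=R\times\{1\},\quad \gamma=M\cap\partial X_\kappa .
\]
Then $(M,\gamma)$ is a taut sutured manifold with bottom $R_-$ and top $R_+$. A \emph{product disk} is a properly embedded disk in $M$ meeting $\gamma$ in two spanning arcs. It is \emph{essential} if its arcs in $R_-$ and $R_+$ are essential.

Give $R$ a hyperbolic metric with geodesic boundary. Orient $\partial R$, in either direction, and identify it with $\R/\Z$. Extend the projection $\partial R\times[0,1]\to\partial R$ to a fibration $\pi\colon\partial X_\kappa\to\R/\Z$ whose fibers are meridians.

A \emph{geodesic arc} is a simple geodesic perpendicular to $\partial R$ at both ends. Every essential simple arc is isotopic to a unique geodesic arc, and distinct geodesic arcs intersect minimally and have distinct endpoints. A \emph{foot} is a point of $\R$ lying over an endpoint of a geodesic arc. It determines that arc, oriented away from the endpoint.

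Let $a$ be an oriented essential simple arc with a chosen lift of $a(0)$ to $\R$. Following the lift during an isotopy of $a$ to a geodesic arc gives a foot, denoted $x(a)$. Equivalently, regard $\R$ as a boundary line of the universal cover of $R$. The lift of $a$ ends on another boundary line, and $x(a)$ is the initial point of the common perpendicular.

\section{A sum of two knots with detected meridians is persistently foliar}\label{s:sum}

\begin{thm}\label{sum}
If the meridians of $\kappa_1$ and $\kappa_2$ are detected, then $\kappa_1\#\kappa_2$ is persistently foliar.
\end{thm}

Call a foliation of an annulus \emph{banded} if it is the suspension of an increasing homeomorphism of an interval and contains a subannulus foliated by circles. Two banded foliations with conjugate holonomy are isotopic rel boundary, since a Dehn twist supported in that subannulus preserves the foliation.

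\begin{lemma}\label{prescribe}
Suppose that the meridian of $\kappa$ is detected. Then there is a meridional annulus $A\subset\partial X_\kappa$ with a banded foliation $\mathcal A$ such that, for every banded foliation $\mathcal B$ of the complementary annulus, $\mathcal A\cup\mathcal B$ extends to a foliation of $X_\kappa$ without compact leaves.
\end{lemma}

\begin{proof}
A detecting foliation has no compact leaf, since a nonempty union of coherently oriented meridians is not null-homologous. Let $L$ be a leaf containing a boundary circle $m$. Blow $L$ up to a product $L\times[-2,2]$, and let $A$ be the closure of the complement of $m\times[-1,1]$ in $\partial X_\kappa$.

Choose a proper ray $\rho\subset L$ which starts on $m$ and otherwise misses $\partial L$. Cut along $\rho\times[-1,1]$ and reglue by $\mathrm{id}\times g$, where $g$ is any increasing homeomorphism of $[-1,1]$. This is an $I$-bundle replacement \cite[Section~2]{Gsusp}. It gives $m\times[-1,1]$ any desired holonomy, leaves $A$ unchanged, and creates no compact leaf.
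\end{proof}

\begin{proof}[Proof of Theorem~\ref{sum}]
Write $X_{\kappa_1\#\kappa_2}=X_{\kappa_1}\cup(\Pi\times S^1)\cup X_{\kappa_2}$, where $\Pi$ is a pair of pants and the circle fibers are meridians of all three knots. Regard $\Pi$ as an annulus $[-1,1]\times S^1$, with coordinates $(x,y)$, from which a disk has been removed. The summand exteriors are attached along $x=-1$ and $x=1$. Divide the $y$-circle into four intervals $[-1,1],J_0,J_1,J_2$, and take the removed disk to have radius $1/4$ and center $(0,0)$. Let $B$ be the part of $\Pi$ over $y\in[-1,1]$. Let $\varphi\in\R/\Z$ be the polar angle on $B$, and $\theta\in\R/\Z$ the fiber coordinate.

Choose a smooth odd nondecreasing function $v$ on $(-1,1)$ which vanishes on $[-1/2,1/2]$ and equals $-\log(1-y)$ near $1$. For $r\in\R$, the form
\[
(1-y^2)\bigl(d\theta-r\,d\varphi+v'(y)\,dy\bigr)
\]
extends to a nonsingular integrable form on $B\times S^1$. The annuli $y=\pm1$ are leaves, both co-oriented by $dy$. On each of the annuli $x=\pm1$ the only circles are the two boundary circles, so the induced foliation is a suspension. On the inner torus the foliation is $d\theta=r\,d\varphi$. As $r$ varies, this gives every slope but the meridian.

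Take $(A_i,\mathcal A_i)$ for $\kappa_i$ from Lemma~\ref{prescribe}. After an isotopy, $A_i$ is the part of $\partial X_{\kappa_i}$ over $J_i$. For $i=1,2$, foliate $[-1,1]\times J_i\times S^1$ by $[-1,1]\times\mathcal A_i$. Over $J_0$ use the annuli $y=\text{constant}$. The resulting foliation of $\Pi\times S^1$ induces $\mathcal A_i$ on $A_i$, and a banded foliation on the rest of $\partial X_{\kappa_i}$. Extend it over each $X_{\kappa_i}$ by Lemma~\ref{prescribe}, choosing the co-orientations to match.

Every leaf in $\Pi\times S^1$ meets some $X_{\kappa_i}$, where there are no compact leaves. Hence there is no closed leaf, and the foliation is taut.
\end{proof}

\begin{prop}\label{satellite}
If the meridian of $J$ is detected, then so is the meridian of any satellite $\kappa$ of $J$ with nonzero winding number.
\end{prop}

\begin{proof}
Write $X_\kappa=X_J\cup Y$. Represent the class of a punctured meridian disk in $H_2(Y,\partial Y)$ by a norm minimizing surface whose boundary consists of one meridian of $J$ and coherently oriented meridians of $\kappa$. By \cite[Theorem~5.5]{G1}, this surface is a union of leaves of a taut foliation of $Y$ with no Reeb annuli in the boundary. For homological reasons, the component $S$ that meets $\partial X_J$ also meets $\partial X_\kappa$.

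Thicken $S$ to $S\times[-2,2]$, and arrange that $S\times[-1,1]$ meets $\partial X_J$ in the annulus $A$ of Lemma~\ref{prescribe}. An arc in $S$ joining the two tori gives a wall in $S\times[-1,1]$. Shear along it so that the foliation on $A$ becomes $\mathcal A$, and extend over $X_J$ by the lemma. The result has no closed leaf. On $\partial X_\kappa$ we have only replaced a band of circles by a suspension.
\end{proof}

\section{An essential product disk detects the meridian}\label{s:disk}

We use the notation of Section~\ref{s:arcs}. The idea is to lead a boundary leaf across $\gamma$, and then to close it up using walls in $R\times[0,1]$.

\subsection{Chains of arcs}

Disjoint oriented arcs $\alpha,\alpha'$ in $R$ are \emph{linked} if their endpoints occur in the cyclic order $\alpha(0),\alpha'(0),\alpha(1),\alpha'(1)$.

\begin{lemma}\label{chain}
Let $x<x'$ be feet. There are oriented simple arcs $\alpha_0,\dots,\alpha_n$ and lifts $x=x_0<\dots<x_n=x'$ of their initial points such that:
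\begin{enumerate}
\item $\alpha_0$ and $\alpha_n$ are the geodesic arcs determined by $x$ and $x'$;
\item for each $j$, the arcs $\alpha_{j-1}$ and $\alpha_j$ are disjoint, and no endpoint of either has a lift in $(x_{j-1},x_j)$;
\item for some $j$, the arcs $\alpha_{j-1}$ and $\alpha_j$ are linked.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ and $a$ be the arcs determined by $x$ and $x'$. We first find geodesic arcs satisfying (1) and (2). Such sequences can be concatenated. If $a$ and $b$ are disjoint or have the same image, extend them to a decomposition of $R$ into hexagons, and list the feet of the decomposition that lie in $[x,x']$. Consecutive feet belong to different arcs, since otherwise a complementary region would have a boundary component with only two sides. This gives the sequence.

Now induct on $k=|a\cap b|>0$. Subdividing at the feet of $a$ and $b$, we may assume that none of them lies in $(x,x')$. In the universal cover, let $\Omega$ be the region between the lifts $\tilde b$ and $\tilde a$ starting at $x$ and $x'$. Follow $\tilde b$ until it first meets a lift $\tilde a'$ of $a$, and then follow $\tilde a'$ into $\Omega$, to a boundary line $\ell$. This path projects to a simple arc which can be pushed off $a$ so as to meet $b$ fewer than $k$ times.

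Distinct perpendiculars to a line are disjoint, so $\ell$ is neither $\R$ nor the terminal line of $\tilde b$. Suppose that $\ell$ is the terminal line of $\tilde a$. The segment of $\ell$ between $\tilde a$ and $\tilde a'$ then covers the component of $\partial R\setminus a$ that contains $b(0)$. So some lift of $b$ starts on this segment. It cannot cross $\tilde a$, $\tilde a'$ or $\tilde b$, and must therefore end on $\R$. This is impossible, because $\tilde a$ is the only common perpendicular of $\R$ and $\ell$. Hence $\ell\subset\Omega$, and the new arc is essential with foot $x''\in(x,x')$. Apply the inductive hypothesis to $x<x''$ and to $x''<x'$.

It remains to achieve (3). If $\alpha_0$ and $\alpha_1$ are not linked, their endpoints occur in the order $\alpha_0(0),\alpha_1(0),\alpha_1(1),\alpha_0(1)$. Cut $R$ along both arcs. One boundary circle contains the two segments $I=[\alpha_0(0),\alpha_1(0)]$ and $I'=[\alpha_1(1),\alpha_0(1)]$. Let $C$ be the component containing it.

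If $C$ has another boundary circle, choose an arc in $C$ from $I$ to $[\alpha_1(0),\alpha_1(1)]$ or to $[\alpha_0(1),\alpha_0(0)]$. It forms a linked pair with $\alpha_1$ or with $\alpha_0$, respectively. Otherwise $C$ has positive genus, since $\alpha_0$ and $\alpha_1$ are not parallel, and so it contains two linked arcs from $I$ to $I'$. In either case, insert the new arcs between $\alpha_0$ and $\alpha_1$.
\end{proof}

\subsection{Passages}

Consider a foliation of $M$ without closed leaves which is transverse to $\gamma$ and tangent to $R_\pm$, with co-orientation pointing inward along $R_-$ and outward along $R_+$. Orient its leaves on $\gamma$ so that $\partial R_\pm$ have the chosen orientation of $\partial R$.

\begin{definition}
A \emph{passage} consists of such a foliation and walls $W_-$ and $W_+$, where the bottom edge of $W_-$ is an essential arc $a\subset R_-$, the top edge of $W_+$ is an essential arc $b\subset R_+$, and one of the following holds.
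\begin{enumerate}
\item $W_-=W_+$.
\item The walls are disjoint, $W_\pm\cap R_\mp=\emptyset$, and there is a positively oriented leaf segment $\sigma\subset\gamma$ from an interior point of the initial side of $W_-$ to an interior point of the initial side of $W_+$, which otherwise misses the walls.
\end{enumerate}
The initial sides, together with $\sigma$ in case (2), give a path in $\gamma$ from $a(0)$ to $b(0)$. Lift its image under $\pi$ to $\R$. This defines $x(a)$ and $x(b)$ up to a common integer translation.
\end{definition}

\begin{prop}\label{passage}
If, for one of the orientations of $\partial R$, there is a passage with $x(b)<x(a)$, then the meridian of $\kappa$ is detected.
\end{prop}

\begin{proof}
Extend the foliation over $R\times[0,1]$ as a product. The trace of an isotopy of arcs is a wall for the product foliation. So, after absorbing two collars into $M$, we may assume that $a$ and $b$ are geodesic arcs. Apply Lemma~\ref{chain} to $x(b)<x(a)$; thus $\alpha_0=b$ and $\alpha_n=a$.

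Choose $0<t_1<\dots<t_n<1$ and a small $\epsilon>0$. Extend $W_+$ by $b\times[0,t_1+\epsilon]$, extend $W_-$ by $a\times[t_n-\epsilon,1]$, and add the walls
\[
W_j=\alpha_j\times[t_j-\epsilon,\,t_{j+1}+\epsilon],\qquad 0<j<n .
\]
These walls are embedded, and distinct ones are disjoint. Shear $W_j$ by a map taking $t_j$ to $t_{j+1}$. If $W_-=W_+$, shear this wall by a map taking the level $a\times\{t_n\}$ to the level $b\times\{t_1\}$. Otherwise, shear $W_-$ so that $t_n$ goes to the level of $\sigma$, and $W_+$ so that the level of $\sigma$ goes to $t_1$. The new foliation has no closed leaf.

By Lemma~\ref{chain}(2), the segments $[x_{j-1},x_j]\times\{t_j\}$ meet no terminal side. They now join up, together with $\sigma$ if it is present, to form a circle. This circle crosses $\gamma$ once, and its image under $\pi$ has degree
\[
\bigl(x(b)-x(a)\bigr)+\sum_{j=1}^n(x_j-x_{j-1})=0 .
\]
It is therefore a meridian.

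Let $\alpha_{j-1}$ and $\alpha_j$ be linked, and form a loop as follows. Start just before $\alpha_{j-1}(0)$ at level $t_j-2\epsilon$, and follow the leaf across the two initial sides. The first shear raises it to a level in $(t_j,t_j+\epsilon)$, and the second raises it above $t_j+2\epsilon$. Descend alongside the second wall to level $t_j+2\epsilon$. Travel at this level just past $\alpha_{j-1}(1)$, descend to level $t_j-2\epsilon$, and travel past $\alpha_j(1)$ back to the start. These last two horizontal segments meet no wall.

The loop is homotopic to $\partial R$. It consists of leaf segments and descending transversals, so it can be perturbed to a closed transversal. Lemma~\ref{criterion} now applies.
\end{proof}

\begin{thm}\label{disk}
If $\kappa$ is prime and $(M,\gamma)$ contains an essential product disk $D$, then the meridian of $\kappa$ is detected.
\end{thm}

\begin{proof}
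Decomposing along $D$ gives a taut sutured manifold \cite[Lemma~3.12]{G1}. By \cite[Theorems~4.2 and~5.1]{G1}, this has a foliation tangent to its top and bottom, and transverse to its sutures without Reeb annuli, in which every leaf meets a transverse loop or a transverse arc from bottom to top.

The sutures are foliated as suspensions. Hence, after an isotopy, the two copies of $D$ are foliated by horizontal arcs in the same way. Regluing them gives a foliation of $M$ in which $D$ is a wall. Since $\partial M$ is connected, a closed leaf would bound a region of $\Int M$, which no transversal could both enter and leave. So there is no closed leaf, and we have a passage with $W_-=W_+=D$.

Suppose that $x(a)=x(b)$. Then $D$ extends across $R\times[0,1]$ to a meridional annulus meeting $R$ in an essential arc. This expresses $R$ as a boundary connected sum of Seifert surfaces of positive genus for two summands of $\kappa$. Since $R$ has minimal genus, both summands are nontrivial, contrary to hypothesis. Thus $x(a)\ne x(b)$, and Proposition~\ref{passage} applies for one orientation of $\partial R$.
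\end{proof}

\section{The meridian of a genus one knot is detected}\label{s:genusone}

\begin{thm}\label{genusone}
The meridian of every knot of genus one is detected.
\end{thm}

There need not be any essential product disk, so we build a passage of the second kind. In Section~\ref{s:drill} we drill out a curve in $R$ and foliate the resulting link exterior. In Section~\ref{s:standard} we simplify the foliation induced on the rest of $R$. In Section~\ref{s:spin} we cut open and spiral to obtain a foliation of $M$, and in Section~\ref{s:walls} we find the walls.

\subsection{The link exterior $Z$}\label{s:drill}

Let $R$ have genus one. Its symmetrized Seifert form is nondegenerate, so there is a nonseparating simple closed geodesic $\omega\subset R$ whose surface framing $f$ is nonzero. Set
\[
Z=X_\kappa\setminus\Int N(\omega),\qquad T=\partial X_\kappa,\qquad P=R\cap Z .
\]
The manifold $Z$ is irreducible, because $\omega$ is essential in $X_\kappa$. The surface $P$ is an incompressible pair of pants, bounded by $c=\partial R$ and two curves $\omega',\omega''$ of slope $f$ on $\partial N(\omega)$. These two curves divide $\partial N(\omega)$ into annuli $A_\pm$. We identify $Z$ cut along $P$ with $M$, so that $R_\pm=P\cup A_\pm$. Each $R_\pm$ is identified with $R$ by pushing $A_\pm$ across half of $N(\omega)$.

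Since $\operatorname{lk}(\omega,\kappa)=0$, the curve $\omega$ has a Seifert surface $G\subset Z$ disjoint from $T$. Choose one of least genus; it is norm minimizing. Let $z_\pm\in H_1(R)$ be the class of $G\cap R_\pm$, oriented using the orientation of $R$ and the co-orientation of $G$. The two intersections agree on $P$, and their difference is $\partial G$. Hence
\[
z_+-z_-=\pm[\omega],\qquad z_+\cdot\omega=z_-\cdot\omega=\pm f\neq0 .
\]
So $z_+$ and $z_-$ have different directions in one open half-plane bounded by the line $\R[\omega]$.

The oriented geodesic arcs in $R$ correspond to the primitive classes of $H_1(R,\partial R)\cong H_1(R)\cong\Z^2$. Their initial points occur on $\partial R$ in the cyclic order of the directions of these classes, as one sees by representing the arcs by straight segments in a flat torus with one marked point. \emph{Orient $\partial R$ so that, in this order, $z_+$ precedes $z_-$ within their half-plane.} Then $-z_+$ also precedes $-z_-$.

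We use the following theorem of Gabai. An \emph{$I$-cobordism} is a compact $3$-manifold with two boundary components, each of which injects on first homology.

\begin{thm}[{\cite[Theorem~1.8]{G2}}]\label{gabai}
Let $Z$ be a Haken manifold bounded by tori, and let $G$ be a norm minimizing surface disjoint from a boundary torus $T$. Suppose that every surface which is $I$-cobordant to $T$ in $Z\setminus G$ is a boundary parallel torus. Then, with at most one exception, each Dehn filling of $T$ has a taut foliation which has $G$ as a leaf and is transverse to the core of the filling.
\end{thm}

Here, as in \cite{G1}, the foliation is transverse to the remaining boundary, without Reeb annuli.

\begin{lemma}
The triple $(Z,G,T)$ above satisfies the hypothesis of Theorem~\ref{gabai}.
\end{lemma}

\begin{proof}
Let $V\subset Z\setminus G$ be an $I$-cobordism from $T$ to $T_1$. The kernel of $H_1(\partial V;\mathbb Q)\to H_1(V;\mathbb Q)$ is half-dimensional and meets the homology of each boundary component trivially, so $T_1$ is a torus. It separates $T$ from $\partial N(\omega)$, and is therefore incompressible in the irreducible manifold $Z$.

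Isotope $P$ so that the curves of $P\cap T_1$ are essential in both surfaces. They miss $G$, so they have linking number zero with $\omega$, and cannot be parallel in $P$ to $\omega'$ or $\omega''$. Hence they are parallel to $c$. Set $U=V\cup N(\kappa)$. The curve nearest $c$ shows that $\kappa$ is isotopic in $U$ to a curve $c_1\subset T_1$. The farthest shows that $c_1$ is null-homologous in $S^3\setminus\Int U$. If the latter were a solid torus, $\kappa$ would be trivial. So $U$ is a solid torus with longitude $c_1$. Thus $\kappa$ is its core, and $V$ is a product.
\end{proof}

\subsection{The singular foliation of $P$}\label{s:standard}

Call a foliation of $Z$ \emph{adapted} if:
\begin{itemize}
\item it has no closed leaf and no Reeb annulus in $\partial Z$, and $G$ is a leaf;
\item $\partial P$ is transverse to it, and every leaf on $T$ meets $c$;
\item $P$ is transverse to it except at one saddle, which is not on $G$.
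\end{itemize}
We allow isotopies of $G$ and $P$. Following the leaves of an adapted foliation across $\gamma$, from $\partial R_-$ to $\partial R_+$, and lifting by means of $\pi$, gives a homeomorphism $\tau\colon\R\to\R$. We call its translation number the \emph{twist}. A foliation of $T$ by circles of slope $r$ has twist $\pm1/r$.

We say that $P$ is \emph{standard} if its singular foliation contains no circle and no separatrix from the saddle to itself.

\begin{lemma}\label{standard}
One of the following holds.
\begin{enumerate}
\item[(a)] There is an adapted foliation with $P$ standard and twist in $(0,1)$.
\item[(b)] For every $k\in\Z$ there is an adapted foliation with $P$ standard and twist $k$, and these foliations agree near $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{gabai} to a nonexceptional slope with twist in $(0,1)$, and remove a neighborhood of the core. A closed leaf in $Z$ would separate the filled manifold, so there is none. The slopes of $\partial P$ differ from those of the circles on $\partial Z$, since $f\ne0$. So we may make $\partial P$ transverse to the foliation.

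By the theorem of Roussarie and Thurston \cite{Rou,Th}, an incompressible surface with transverse boundary can be isotoped so that its only tangencies with a taut foliation are saddles; see also \cite{GY} for foliations of this regularity. Since $\chi(P)=-1$, there is exactly one saddle, and we move it off $G$. The foliation is now adapted.

Orient the singular foliation of $P$ so that it enters along $c$. It enters along one of $\omega',\omega''$ and exits along the other, and $G\cap P$ contains an arc joining these two curves. A circle or saddle loop misses this arc, and cannot bound a disk, by the Poincar\'e--Bendixson theorem. It is therefore parallel to $c$. For the same reason there is at most one saddle loop.

\emph{Removing a saddle loop.} Suppose that there is such a loop, in a leaf $L$. It is nontrivial in $\pi_1(L)$, because $c$ is nontrivial in $\pi_1(Z)$. The fundamental group of an orientable surface acts faithfully on an interval. So we may blow $L$ up to a foliated $I$-bundle with nontrivial holonomy along the loop \cite[Section~2]{Gsusp}. The surface $P$ meets this bundle in a neighborhood of the old singular leaf. Place the saddle at a level not fixed by the holonomy. A separatrix that goes around the loop now returns at a strictly monotone sequence of levels, and so never returns to the saddle. The foliation is still adapted, and has the same twist.

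If $P$ now contains no circle, then (a) holds.

\emph{Removing circles.} Otherwise, since there is no saddle loop, there are circles $c_0$ nearest to $c$ and $c_1$ farthest from $c$. Let $E\subset P$ be the annulus between $c$ and $c_0$. All leaves in $E\setminus c_0$ spiral from $c$ to $c_0$. Their lifts to the universal cover of $E$ are indexed by the line $\R$ over $c$.

Let $g$ be any increasing homeomorphism of $\R$ commuting with integer translations. There is a homeomorphism of $E$ which permutes the lifted leaves by $g$, preserves the fibers of a transverse collar of $c_0$, and fixes $c_0$ pointwise. Cut $Z$ along $E$ and reglue by this map. Near each point of $c_0$ this is a shear at the edge of a wall, so the result is a foliation. An isotopy from $g$ to the identity identifies the new manifold with $Z$, and $\tau$ is composed with $g$.

Thus, for any $k\in\Z$, we may make $\tau$ the translation by $k$, without changing anything near $G$ or near the part of $P$ beyond $c_1$. Now $T$ is foliated by circles meeting $c$ once. Fill $T$ along them, and cap them off with disks. The leaves concerned spiral toward $c_0$, so no closed leaf arises.

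The holonomy on the far side of $c_1$ has no fixed points, so there is a closed transversal $c_2\subset P$ just beyond $c_1$. The annulus from $c$ to $c_2$ gives an isotopy from the core of the filling to $c_2$. Drill out $c_2$ in place of the core. The resulting manifold is homeomorphic to $Z$, by a map which carries the part of $P$ beyond $c_2$ onto $P$, and the meridian of $c_2$ to the filling slope. This gives (b).
\end{proof}

\subsection{A foliation of $M$}\label{s:spin}

Fix an adapted foliation with $P$ standard. Orient the singular foliation, and name the boundary curves, so that leaves enter $P$ along $c$ and $\omega''$ and exit along $\omega'$. By the Poincar\'e--Bendixson theorem, each end of each leaf lies on $\partial P$ or at the saddle. Each of $c$ and $\omega''$ must meet a separatrix, since otherwise its leaves would sweep out all of $P$ as an annulus. Let $e\in c$ be the endpoint of the separatrix on $c$.

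The nonsingular leaves form two open bands, one from $c\setminus\{e\}$ to $\omega'$, and the other from $\omega''$ minus a point to $\omega'$. The annuli $A_\pm$ are foliated by spanning arcs, which we orient from $\omega'$ to $\omega''$. Thus each $R_\pm$ has an oriented singular foliation. After changing the signs of both $z_+$ and $z_-$ if necessary, its oriented circles $G\cap R_\pm$ represent $z_\pm$.

Choose a transverse coordinate $h$ near the saddle, increasing in the direction that points out of $M$ along $R_+$, and co-orient the foliation accordingly. The four sectors at the saddle lie along the four different edges of the two bands. So $P$ has an invariant transverse measure, nonatomic and of full support, which is given by $dh$ near the saddle. Let $u$ denote its local primitives, increasing along the co-orientation. Near the two copies of the saddle, $M$ is given by $h\le u$ at $R_+$, and by $h\ge u$ at $R_-$.

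We attach a foliated collar $R_+\times[0,\infty]$ to $M$, with second coordinate $s$. Over $P$, use the level sets of $u+s$. Over $A_+\cong\omega'\times[0,1]$, parametrized by its leaves, use the product of $[0,1]$ with the foliation over $\omega'$. Let $g$ be a lift of the holonomy from $\omega'$ to $\omega''$ across $A_+$, written in the coordinates $u$. Glue the two pieces over $\omega''$ by
\[
(u,s)\longmapsto\bigl(g(u),\,g(u+s)-g(u)\bigr).
\]
This map preserves leaves and vertical rays, and extends to $s=\infty$. We obtain a foliation of the collar, transverse to the vertical rays, with $s=\infty$ as a leaf. It induces the given singular foliation on $s=0$, and at the saddle it supplies the missing side $h\ge u$. Hence it fits with the foliation of $M$.

Attach a collar to $R_-$ in the same way, with $-u$ in place of $u$. The enlarged manifold is again a copy of $M$. Its foliation is transverse to $\gamma$ and tangent to the top and bottom, with the co-orientations required of a passage. Leaves that enter a collar accumulate on $s=\infty$, so there is no closed leaf. We record two properties.
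\begin{enumerate}
\item[(i)] In both collars, a leaf on $\gamma$ traversed from bottom to top moves around $\partial R$ in the direction of decreasing $u$.
\item[(ii)] Let $\alpha\subset R_\pm$ be a properly embedded arc along which $\pm u$ is nonincreasing, and which crosses $A_\pm$ along leaves. Then the leaves of $\alpha\times[0,\infty]$ that start on $\{\alpha(0)\}\times[0,\infty]$ stay in the collar, and so they form a wall.
\end{enumerate}

\subsection{The passage}\label{s:walls}

\begin{lemma}\label{arcs}
For all but countably many $p\in c\setminus\{e\}$, there are simple arcs $\alpha\subset R_\pm$ as in {\rm(ii)} which begin by following the leaf from $p$ across $A_\pm$, and which cross $A_\pm$ only from $\omega'$ to $\omega''$. They can be chosen with $\alpha(1)$ arbitrarily close to $e$, and with the direction of $[\alpha]$ arbitrarily close to that of $z_\pm$.
\end{lemma}

\begin{proof}
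Assume that the leaf from $p$ never reaches the saddle. Follow it through $N$ crossings of $A_\pm$, stopping just before it next reaches $\omega'$. Then move parallel to $\omega'$, in the direction of decreasing $\pm u$, until just inside the band that comes from $c$. Finally, follow a leaf of that band backward to $c$, arriving near $e$.

This path crosses $\omega$ exactly $N$ times, in the same direction as $z_\pm$ does. It crosses $G\cap R_\pm$ at most $|f|$ times. So the direction of its homology class tends to that of $z_\pm$ as $N\to\infty$.

Resolve the self-intersections of the path according to orientation. None of them lies on the initial segment through the first crossing of $A_\pm$. We obtain a simple arc $\alpha$ and some disjoint closed curves, all made of pieces of the original path. In particular, $\alpha$ is as in (ii), and it has nonzero intersection number with $\omega$. Since $R$ has genus one, each closed curve is null-homologous or parallel to $\alpha$. In the latter case it has the same direction as $\alpha$, since both cross $\omega$ in the same sense. Hence the class of the path is a positive multiple of $[\alpha]$.
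\end{proof}

Lift $e$ to $\R$, and let $\alpha_\omega$ be the geodesic arc disjoint from $\omega$. For $p\in(e+j,e+j+1)$, the first lift of $\omega$ met by the lifted leaf from $p$ depends only on $j$. It lies between two consecutive lifts of $\alpha_\omega$ issuing from $\R$. Let $I_j=I_0+j$ be the open interval between their feet. These intervals are disjoint, and the feet in each are ordered by their directions in the half-plane containing $z_\pm$.

An arc from Lemma~\ref{arcs} crosses each lift of $\omega$ at most once, so it ends beyond the first one it meets. Therefore
\begin{equation}\label{eq:interval}
\alpha(0)\in(e+j,e+j+1)\quad\Longrightarrow\quad x(\alpha)\in I_j .
\end{equation}
The intervals are the same for $R_+$ and $R_-$, because the two singular foliations agree on $P$.

\begin{proof}[Proof of Theorem~\ref{genusone}]
Suppose that $p\in(e,e+1)$ and $\tau(p)\in(e+j,e+j+1)$. Take the boundary leaf from $p$ to $\tau(p)$, and prolong it slightly into both collars. We get a segment $\sigma$ whose endpoints lie over points $p'$ and $q'$ to which Lemma~\ref{arcs} applies. Choose arcs $a\subset R_-$ from $p'$ and $b\subset R_+$ from $q'$ as in that lemma.

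By (ii), these arcs determine disjoint walls $W_-$ and $W_+$. Their terminal sides lie near $e$, and so miss $\sigma$. By (i), this is a passage when $\partial R$ is oriented by decreasing $u$.

We continue to measure feet using the orientation fixed in Section~\ref{s:drill}. By \eqref{eq:interval}, $x(a)\in I_0$ and $x(b)\in I_j$. Since $z_+$ precedes $z_-$, we may choose the directions of the arcs so that
\[
x(b)<x(a)\quad\text{if } j\le0,\qquad\qquad x(b)>x(a)\quad\text{if } j\ge1 .
\]
Thus Proposition~\ref{passage} applies in either of two situations: $u$ decreases along $\partial R$ and $j\le0$; or $u$ increases along $\partial R$ and $j\ge1$. In the second we use the opposite orientation of $\partial R$.

In case (a) of Lemma~\ref{standard}, we have $e<\tau(e)<e+1$. Taking $p$ near $e$ gives $j=0$, and taking $p$ near $e+1$ gives $j=1$. One of these choices is the one we need. In case (b), the direction in which $u$ decreases is independent of $k$. Since $|\tau(p)-p-k|<1$, the choice $k=-2$ gives $j\le0$ and the choice $k=2$ gives $j\ge1$. Again, one of them is the one we need.
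\end{proof}

\section{Additional constructions for closed braids}\label{s:braids}

\begin{thm}\label{braids}
The meridian of $\kappa$ is detected in cases {\rm(3)} and {\rm(4)} of Theorem~\ref{detect}.
\end{thm}

Place the strands of a braid along the horizontal diameter of $D^2$, and let $\sigma_i$ exchange the $i$th and $(i+1)$st points from the left by a counterclockwise half turn. On the boundary of $D^2\times S^1$, let $m=\{\mathrm{pt}\}\times S^1$, and let $l$ be $\partial D^2$ oriented clockwise.

\begin{prop}\label{pattern}
Let $w$ be a $\sigma_1$-positive word whose closure $\widehat w\subset D^2\times S^1$ is connected, and let $q$ be a positive integer. The exterior of $\widehat w$ in $D^2\times S^1$ has a foliation without closed leaves such that:
\begin{enumerate}
\item on $\partial N(\widehat w)$ there are a meridional circle and a closed transversal meeting it once;
\item the outer torus is foliated by circles of class $qm+l$;
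\item every leaf that meets the outer torus also meets $\partial N(\widehat w)$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with the fibration by punctured disks. Suppose that $\sigma_1$ occurs $k$ times, and that the midpoints of these crossings are at heights $t_j$, where $j\in\Z$ and $t_{j+k}=t_j+1$. Consider the strand that is leftmost between $t_j$ and $t_{j+1}$. At each height in $[t_j-\epsilon,t_{j+1}+\epsilon]$, join it to $\partial D^2$ by a horizontal segment running to the left. These segments form a wall $W_j$, whose initial side $V_j$ we take to be the one on the outer torus.

Near height $t_{j+1}$, the segment of $W_j$ lies in the lower half of $D^2$ and that of $W_{j+1}$ lies in the upper half. So the walls are disjoint, and $V_{j+1}$ follows $V_j$ in the direction of $l$.

Choose increasing homeomorphisms $H_j$ of $\R$, with $H_{j+k}(t+1)=H_j(t)+1$, such that
\[
H_j(t)=t-q\quad\text{for } t\le t_{j+1}-\epsilon,\qquad H_j(t)=t\quad\text{for } t\ge t_{j+1}+\epsilon .
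\]
Then $f_j=H_j^{-1}\circ H_{j-1}$ is supported in $[t_j-\epsilon,t_{j+1}+\epsilon]$. Orient the outer boundary leaves by $l$, and shear $W_j$ by $f_j$.

The terminal sides lie on the left of each strand. They miss the transversal formed by the rightmost points of the strands. They also miss a meridian of any strand that is not leftmost, at a height away from the crossings. This proves (1).

To prove (2), work in the universal cover of the outer torus. Let $Q_j$ be the rectangle between $V_j$ and $V_{j+1}$ at heights $|t-t_{j+1}|\le\epsilon$. The staircase $S=\bigcup_j(V_j\cup Q_j)$ is invariant under $m$, and its translates by multiples of $l$ are disjoint. Let $U_i$ be the region between $S+(i-1)l$ and $S+il$. Define
\[
\Phi=t-iq\quad\text{on } U_i,\qquad\qquad \Phi=H_j(t)-iq\quad\text{on } Q_j+il .
\]
The top of $Q_j$ borders $U_0$ and its bottom borders $U_1$, so $\Phi$ is continuous across these edges. It equals $H_{j-1}(t)$ just before $V_j$ and $H_j(t)$ just after, and these values are matched by $f_j$.

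Hence $\Phi$ is a first integral for the sheared foliation. It increases by $1$ under $m$ and decreases by $q$ under $l$. So it descends to a fibration of the torus over $\R/\Z$, with fibers of class $qm+l$. Each fiber crosses the staircase, and therefore meets a wall. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{braids}]
Detection of the meridian is unaffected by taking mirror images.

In case (3), take $q=1$. Fill the outer torus along $m+l$, capping off the circles with disks. The counterclockwise full twist $(z,t)\mapsto(e^{2\pi it}z,t)$ carries $m+l$ to $m$, and $\widehat w$ to the closure of $\Delta^2w$. So the filled manifold is $X_\kappa$.

In case (4), let $J$ be the companion, and identify $N(J)$ with $D^2\times S^1$ so that $m$ is its longitude. By Dehornoy's theorem, the pattern is the closure of a word $w$ in which $\sigma_1$ and $\sigma_1^{-1}$ do not both occur. One of them does occur, because the pattern is connected. After reflecting if necessary, $w$ is $\sigma_1$-positive.

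Li and Roberts \cite[Theorem~1.1]{LR} proved that all rational slopes in some neighborhood of zero are strongly realized by co-oriented taut foliations of $X_J$. For large $q$ these include the slope of $qm+l$, which is $\pm1/q$. Glue such a foliation to that of Proposition~\ref{pattern}.

In both cases, Proposition~\ref{pattern}(3) shows that no closed leaf is created. Lemma~\ref{criterion} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGH1} S. Boyer, C. McA. Gordon and Y. Hu, \emph{Slope detection and toroidal $3$-manifolds}, arXiv:2106.14378.

\bibitem{BGH2} S. Boyer, C. McA. Gordon and Y. Hu, \emph{JSJ decompositions of knot exteriors, Dehn surgery and the $L$-space conjecture}, arXiv:2307.06815.

\bibitem{Cal} D. Calegari, \emph{Leafwise smoothing laminations}, Algebr. Geom. Topol. \textbf{1} (2001).

\bibitem{DL} O. Dasbach and T. Li, \emph{Property P for knots admitting certain Gabai disks}, arXiv:math/0305426.

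\bibitem{Deh} P. Dehornoy, \emph{Braid groups and left distributive operations}, Trans. Amer. Math. Soc. \textbf{345} (1994).

\bibitem{DR} C. Delman and R. Roberts, \emph{Persistently foliar composite knots}, Algebr. Geom. Topol. \textbf{21} (2021); arXiv:1905.04838.

\bibitem{DRdiamond} C. Delman and R. Roberts, \emph{Taut foliations from double-diamond replacements}, arXiv:1907.01899.

\bibitem{G1} D. Gabai, \emph{Foliations and the topology of $3$-manifolds}, J. Differential Geom. \textbf{18} (1983).

\bibitem{G2} D. Gabai, \emph{Foliations and the topology of $3$-manifolds. II}, J. Differential Geom. \textbf{26} (1987).

\bibitem{Gsusp} D. Gabai, \emph{Taut foliations of $3$-manifolds and suspensions of $S^1$}, Ann. Inst. Fourier \textbf{42} (1992).

\bibitem{GY} D. Gabai and M. Yazdi, \emph{The fully marked surface theorem}, Acta Math. \textbf{225} (2020).

\bibitem{HKM} K. Honda, W. Kazez and G. Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. \textbf{169} (2007).

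\bibitem{Kob} T. Kobayashi, \emph{Minimal genus Seifert surfaces for unknotting number $1$ knots}, Kobe J. Math. \textbf{6} (1989).

\bibitem{LR} T. Li and R. Roberts, \emph{Taut foliations in knot complements}, Pacific J. Math. \textbf{269} (2014).

\bibitem{Mal} A. Malyutin, \emph{Twist number of (closed) braids}, St. Petersburg Math. J. \textbf{16} (2005).

\bibitem{Rob} R. Roberts, \emph{Taut foliations in punctured surface bundles, I and II}, Proc. London Math. Soc. \textbf{82} and \textbf{83} (2001).

\bibitem{Rou} R. Roussarie, \emph{Plongements dans les vari\'et\'es feuillet\'ees et classification de feuilletages sans holonomie}, Publ. Math. IH\'ES \textbf{43} (1974).

\bibitem{Santoro} D. Santoro, \emph{Taut foliations from knot diagrams}, Adv. Math. \textbf{492} (2026), 110906.

\bibitem{Sch} M. Scharlemann, \emph{Unknotting number one knots are prime}, Invent. Math. \textbf{82} (1985).

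\bibitem{Th} W. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339.

\end{thebibliography}

\end{document}
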